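# $N$-boson ground states from the zero-range theory at arbitrary $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the ground-state energy $E_N$ of $N$ bosons with a zero-range pair interaction of scattering length $a$ and a three-body repulsion having a hard core of radius $R$. From calculations with $N\le16$, Kievsky, Timofeyuk and Gattobigio proposed that $E_N$ follows Efimov's three-body radial law, with a wave number $\kappa_N$ at unitarity that is linear in $N$. We prove three results valid for every $N$. First, $\kappa_N\le1.2\sqrt N/R$, and $\kappa_N/\sqrt N$ has a positive limit. Second, for $0<a\le R/(3\sqrt2)$ the energy is exactly that of free dimers, so no larger cluster is bound. Third, for small negative $a$ the energy is given by one universal function of $Na^2/\sqrt D$, where $D$ is the three-body scattering hypervolume. This holds uniformly in $N$ and down to the binding threshold. The function is the cubic-quintic droplet energy anticipated by effective theories. It fixes the large-$N$ radial law at all angles with $a<0$, and this law differs from Efimov's.

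## I. Introduction

When the scattering length of two bosons greatly exceeds the range of their force, small clusters depend on very few parameters [1]. For three bosons, Efimov's discrete scale invariance [2] leads to the radial law

$$|E_3|=\frac{\hbar^2}{ma^2}\tan^2\xi,\qquad \kappa_3a=y(\xi)\equiv\frac{e^{-\Delta(\xi)/2s_0}}{\cos\xi}.\tag{1}$$

Here $\kappa_3$ is the binding wave number at $1/a=0$, $s_0\approx1.00624$, and $\Delta$ is a universal function. Negative scattering lengths correspond to $-\pi\le\xi<-\pi/2$.

Kievsky, Timofeyuk and Gattobigio [3], building on Ref. [4], proposed that the same function governs any number of bosons. For the ground state their law reads

$$|E_N|=\frac{\hbar^2}{ma^2}\tan^2\xi,\qquad \kappa_Na+\Gamma_N=y(\xi).\tag{2}$$

In the zero-range limit they take $\Gamma_N=0$ and

$$\kappa_N/\kappa_3=1+1.147\,(N-3).\tag{3}$$

The scattering length $a_N^-$ at which the cluster unbinds then scales as $1/N$. A linear growth of $\kappa_N$ was also found in Refs. [5,6], and Eq. (2) has recently been applied to $\alpha$-cluster nuclei [7].

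Other work points to a different behavior at large $N$. Monte Carlo calculations with a three-body repulsion find that $E_N/N$ saturates and that it can depend on the regulator [8–11]. Effective theories describe weakly bound droplets by a cubic-quintic functional [12] and predict $a_N^-\propto N^{-1/2}$ [13,14]. These conclusions rest on finite samples or on an assumed low-density expansion.

On the rigorous side, the energy of dilute gases with three-body forces has been studied for repulsive interactions [15,16]. The cubic-quintic functional has been obtained as a mean-field limit in one and two dimensions [17]. Triay and Visconti [18] have proved stability for attractive pair potentials combined with a three-body repulsion in certain scaling regimes. Ferretti and Teta [19] have constructed a lower-bounded contact Hamiltonian using three- and four-body repulsions. To our knowledge, neither the energy nor the binding threshold of a large three-dimensional zero-range cluster has been derived from the $N$-body problem.

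Here we answer three questions. 1) How does $\kappa_N$ grow in the zero-range theory? 2) Can sufficiently large clusters remain bound at arbitrarily small positive $a$? 3) Which formula replaces Eq. (2) when $N$ is large?

Section II defines the model and states the results, which are proved in Sections III–V. Section VI extracts the radial law, Section VII compares with earlier calculations, and Section VIII concludes.

## II. The $N$-boson system with zero-range forces

We set $\hbar=m=1$. Each pair obeys the Bethe–Peierls condition $\psi\propto1/r_{ij}-1/a$. Each triple interacts through $W(\rho)$, where $\rho^2=(r_{12}^2+r_{13}^2+r_{23}^2)/3$. We assume that $W$ is nonincreasing, infinite for $\rho<R$, bounded for $\rho\ge R$, and of finite range. This includes the commonly used pure hard wall. In the derivations $R=1$.

Let $g(\rho)$ solve $(-\frac12\Delta_6+W)g=0$ with $g=0$ in the core. Beyond the range of $W$,

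$$g=1-\frac{D}{6\sqrt3\,\pi^3\rho^4}.\tag{4}$$

This defines Tan's hypervolume $D>0$ [20]. For the hard wall, $D=6\sqrt3\,\pi^3R^4$.

The core has a simple consequence: *no particle has two neighbors closer than $b=R/\sqrt2$*. Otherwise the three would have $\rho^2<(1+1+4)b^2/3=R^2$.

Take a positive, piecewise smooth $C^1$ function $f(r)$ with $f=1$ for $r\ge b$, with $rf$ smooth at the origin, and with $f\propto1/r-1/a+O(r)$. The admissible wave functions are $\psi=F\phi$, where $F=\prod_{i<j}f(r_{ij})$ and $\phi$ is real, Lipschitz, compactly supported and zero in the core. This class depends on neither $f$ nor $a$. The energy is

$$H[\psi]=\lim_{\delta\to0}\Big\{\int_{\text{all }r_{ij}>\delta}\Big(\tfrac12|\nabla\psi|^2+\sum W\psi^2\Big)-\Big(\frac1\delta+\frac1a\Big)\sum_{i<j}\oint_{r_{ij}=\delta}\psi^2\Big\}.\tag{5}$$

Pairs closer than $b$ are disjoint, so integration by parts produces no three-body cross terms. With $U=\Delta f/f$ for $r>0$,

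$$H[\psi]=\int F^2\Big[\tfrac12|\nabla\phi|^2+\Big(\sum W-\sum U\Big)\phi^2\Big].\tag{6}$$

Unlabeled sums run over all triples or all pairs. Weighted forms of this type go back to Ref. [21].

We define $E_N(a)=\inf H[\psi]/\|\psi\|^2$. Bose symmetry need not be imposed, since replacing $\phi$ by its root mean square over permutations does not raise the energy. Distant clusters give $E_{N+M}\le E_N+E_M$, and hence $E_N\le0$. By Eq. (5), $E_N$ is concave and nonincreasing in $1/a$.

Our results are the following.

**(i) Saturation.** For all $N$ and all $a\neq0$,

$$E_N\ge-\lfloor N/2\rfloor k^2,\qquad\text{where}\quad \frac1a=k\,\frac{kb\tanh kb-1}{kb-\tanh kb},\tag{7}$$

and $E_N/N$ converges. At unitarity, with $\kappa_N=|E_N|^{1/2}$,

$$\kappa_N\le1.2\sqrt N/R,\qquad \kappa_N/\sqrt N\to\bar\kappa>0.\tag{8}$$

**(ii) Dissociation into dimers.** For all $N$,

$$E_N=-\lfloor N/2\rfloor/a^2\qquad\text{if}\quad 0<a\le R/(3\sqrt2).\tag{9}$$

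**(iii) General formula for negative $a$.** Define the parameter-free function

$$\mathcal E(z)=\inf\Big\{\int_{\mathbb R^3}\Big(\tfrac12|\nabla v|^2-\tfrac14v^4+\tfrac16v^6\Big):\ \int v^2\le z\Big\}.\tag{10}$$

For each $0<\eta<1$ there is an $\alpha_0>0$, depending only on $\eta$ and $W$, such that for $-\alpha_0<a<0$ and *every* $N$,

$$\mathcal E\big((1+\eta)z\big)\le\sqrt D\,E_N(a)\le\mathcal E\big((1-\eta)z\big),\qquad z=\frac{64\pi^2Na^2}{\sqrt D}.\tag{11}$$

Equation (11) is the main result. It contains no additive error, so it also locates the threshold.

We need a few properties of $\mathcal E$. Put $\alpha=-a$. The substitution $u^2(\mathbf r)=(8\pi\alpha/D)\,v^2(8\pi\alpha\mathbf r/\sqrt D)$ gives

$$\frac{\mathcal E(z)}{\sqrt D}=\inf_{\int u^2\le N}\mathcal F[u],\qquad \mathcal F[u]=\int\Big(\tfrac12|\nabla u|^2-2\pi\alpha u^4+\tfrac D6u^6\Big).\tag{12}$$

This is the functional of Refs. [12–14]. Furthermore,

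$$\mathcal E(\lambda z)\le\lambda\,\mathcal E(z)\quad(\lambda\ge1),\qquad \lim_{z\to\infty}\mathcal E(z)/z=-\tfrac3{32}.\tag{13}$$

The inequality follows by dilating $v$. The limit is the minimum of $-v^2/4+v^4/6$ and is approached by large flat drops.

The Hölder and Sobolev inequalities give $\int v^4\le C\|v\|_2\int(|\nabla v|^2+v^6)$. Thus $\mathcal E$ vanishes up to some $z_c>0$ and is negative beyond it. The published numerical value is $z_c\approx240$ [14,22]; it does not enter the proofs.

## III. Saturation and the dimer threshold

To prove (i), choose for $r<b$

$$rf=b\cosh k(b-r)-k^{-1}\sinh k(b-r).$$

This $f$ is positive, with $f(b)=1$ and $f'(b)=0$. The Bethe–Peierls condition is the second relation in Eq. (7). Its right side takes every real value as $k$ runs over $(0,\infty)$.

Now $U=k^2$ for $r<b$ and $U=0$ otherwise. At most $\lfloor N/2\rfloor$ pairs are closer than $b$, so Eq. (6) gives Eq. (7). By subadditivity, $E_N/N$ converges to its infimum. At unitarity $kb\tanh kb=1$, so $kb<1.2$. The infimum is negative by (iii) and monotonicity in $1/a$. This gives Eq. (8).

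To prove (ii), let $\kappa=1/a\ge3/b$ and $N\ge3$. Separated dimers give the upper bound.

For the lower bound, describe a pair by its relative vector $\mathbf r$ and center $\mathbf X$. Its kinetic energy density is $|\nabla_r\psi|^2+\frac14|\nabla_X\psi|^2$. Let $d$ be the distance from $\mathbf X$ to the nearest other particle, and call the pair *tight* if $r<s\equiv2d/3$.

Tight pairs are disjoint. Indeed, if $r_{ik}\le r_{ij}$, then $d_{ij}\le\frac32r_{ij}$ and the pair $ij$ is not tight. Moreover, since $\rho^2=r^2/2+2d^2/3$, the wave function vanishes when $r<b$ and $d<3b/2$. Hence only $s\ge b$ matters, and every pair with $r<b$ is tight.

Fix $\mathbf X$ and the other particles, and put $q(s)=13\kappa^2e^{-2\kappa s}$. Let $h=e^{-\kappa r}\zeta(r)/r$, where

$$\zeta''-2\kappa\zeta'=q(s)\,\mathbf 1_{r<b}\,\zeta,\qquad\zeta(0)=1,\quad\zeta'(0)=0.$$

Then $\zeta\ge1$, $h$ obeys the Bethe–Peierls condition, and $\Delta h/h=\kappa^2+q\mathbf 1_{r<b}$. Integrating the equation gives $\zeta'\ge2\kappa(\zeta-1)$. Integrating it with the factor $e^{-2\kappa r}$ gives $\zeta'(s)\ge\frac{13}2\kappa(1-e^{-6})>6\kappa$.

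Combining these two bounds with weights $\frac34$ and $\frac14$ yields $\zeta'(s)\ge\frac32\kappa\zeta(s)$. Since $\kappa s\ge3$, it follows that $h'(s)\ge0$. We write $\psi=h\cdot(\psi/h)$ and drop the gradient term and the nonnegative boundary term at $r=s$:

$$\int_{r<s}|\nabla_r\psi|^2\ge-\kappa^2\int_{r<s}\psi^2-q(s)\int_{r<b}\psi^2.\tag{14}$$

The left side includes the subtraction of Eq. (5).

The last term is controlled by the motion of $\mathbf X$, following Dyson [23]. Fix $\mathbf r$ with $r<b$ and divide $\mathbf X$ space into the Voronoi cells of the other particles. Along each ray from a cell's center, $\psi$ vanishes for $d<3b/2$. The Cauchy–Schwarz inequality then gives $\psi^2\le\frac2{3b}\int|\partial_t\psi|^2t^2dt$, with the integral taken along the ray inside the cell. Therefore $\int q\psi^2d^3X\le c_0\int|\nabla_X\psi|^2d^3X$, where

$$c_0=\frac9{4b}\int_b^\infty q(s)s^2ds=\frac{117}8e^{-2\kappa b}\Big(\kappa b+1+\frac1{2\kappa b}\Big)<0.16<\frac14.\tag{15}$$

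Summing over pairs, $H$ is at least $-\kappa^2$ times the mean number of tight pairs. That number is at most $\lfloor N/2\rfloor$, which proves Eq. (9).

## IV. Analysis of the $N$-body problem: lower bound

We first remove the contact singularity and spread the attraction over cells containing many particles. We then freeze a small fraction of the particles, which turns the attraction into an external field. What remains is a repulsive problem that can be treated cell by cell.

Fix a small $\epsilon>0$ and take $\alpha$ small depending on $\epsilon$. The constants $c,C$ depend only on $W$, and $C_\epsilon$ may also depend on $\epsilon$. No constant depends on $N$.

**Removal of the singularity.** We use a radial shift similar to the unitary correlator of Ref. [24]. Let $0\le\chi\le1$ be smooth, equal to 1 for $r\le1/8$ and to 0 for $r\ge1/4$. Define $\tilde r(r)$ and $f$ by

$$\tilde r^3=r^3+3\chi(r)(\alpha r^2+\alpha^2r),\qquad f^2r^2dr=\tilde r^2d\tilde r.\tag{16}$$

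For $r\le1/8$ this gives $f=1+\alpha/r$, as required. On $[1/8,1/4]$, $f-1$ and its first two derivatives are $O(\alpha)$. With Gauss's theorem we find

$$|U|\le C\alpha,\qquad\int f^2U=4\pi\alpha+O(\alpha^2),\qquad\int|f^2-1|\le C\alpha.\tag{17}$$

Also $r\le\tilde r\le r+\alpha$ and $d\tilde r/dr\ge1-C\alpha$. For $r\le1/8$ this derivative equals $(r+\alpha)^2/\tilde r^2\ge1$.

In every pair with $r<1/4$, replace $r$ by $\tilde r$ at fixed center and direction. Outside the core, such a pair is at least $b$ away from all other particles, and no particle moves by more than $\alpha/2$. The map therefore preserves the list of these pairs and is one-to-one. It carries $F^2d^{3N}r$ to Lebesgue measure, and the derivative of its inverse has norm at most $1+C\alpha$.

Hyperradii change by less than $\alpha$. After a further dilation by $1/(1-\alpha)$, none has decreased, so $W$ has not increased. Transporting $\phi$ through both maps and normalizing gives

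$$E_N\ge\inf\Big\langle(1-C\alpha)T-\sum\hat U\Big\rangle,\qquad T=-\tfrac12\sum_i\Delta_i+\sum W.\tag{18}$$

Here $\hat U$ is radial and supported in $r\le1$, with $|\hat U|\le C\alpha$ and $\int\hat U=4\pi\alpha+O(\alpha^2)$. The infimum is over normalized, compactly supported Lipschitz functions that vanish in the core. All inequalities involving $T$ below refer to expectation values in such functions.

**Few particles in a cell.** Let $\Lambda_n(\ell)$ be the lowest value of $T$ for $n$ particles in a cube of side $\ell$ with Neumann conditions. For fixed $n$,

$$\liminf_{\ell\to\infty}\ \ell^6\Lambda_n(\ell)\ge D\binom n3.\tag{19}$$

Estimates of this kind appear in Ref. [15]; for fixed $n$ a short argument suffices.

Rescale the cube to unit side. Normalized functions $\Phi$ of energy $O(\ell^{-6})$ have $\int|\nabla\Phi|^2=O(\ell^{-4})$, so $\Phi\to1$ in $H^1$ up to a sign. Fix a small $\beta$. Call a triple isolated if its rescaled hyperradius is below $\beta$, and its center is farther than $\beta$ from the walls and farther than $3\beta$ from all other particles. Isolated triples are disjoint, so their internal energies may be added.

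For $L$ beyond the range of $W$, factoring $g$ out of a function $\varphi(\rho)$ that vanishes in the core gives

$$\int_1^L\Big(\tfrac12\varphi'^2+W\varphi^2\Big)\rho^5d\rho\ge\frac{L^5g'(L)}{2g(L)}\varphi(L)^2\ge\frac{D}{3\sqrt3\,\pi^3}\varphi(L)^2.\tag{20}$$

Take $L=\beta\ell$. The volume element of a triple is $3\sqrt3\,d^3X\,\rho^5d\rho\,d\Omega$, with $\int d\Omega=\pi^3$. By the trace theorem, $\Phi\to1$ in $L^2$ on the surface where the rescaled hyperradius equals $\beta$. Each triple thus contributes at least $D\ell^{-6}[1-O(\beta)-o(1)]$. Letting $\beta\to0$ proves Eq. (19).

**Counting close particles.** We have $\Lambda_3(\ell)\ge c\ell^{-6}$ for all $\ell$. For large $\ell$ this is Eq. (19). For bounded $\ell\ge1/2$ it is the Poincaré inequality, since the core fills a fixed fraction of the volume. For $\ell<1/2$ three particles do not fit.

For $n\ge4$, divide the cube into $M^3$ equal cubes, with $M=\lfloor(n/4)^{1/3}\rfloor$. Any distribution of the particles contains at least $(n-2M^3)/3\ge n/6$ disjoint triples, each within one small cube. Hence $\Lambda_n(\ell)\ge cn^3\ell^{-6}$. The occupation numbers $n_Q$ of any cubic grid of spacing $\ell$ therefore satisfy

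$$\sum_{Q:\,n_Q\ge3}n_Q^3\le C\ell^6T.\tag{21}$$

Let $\mathcal N_1(s)$ count the particles having a neighbor within distance $s$. Let $\mathcal N_2(s)$ and $\mathcal N_3(s)$ count the pairs and triples of diameter at most $s$. Then

$$\mathcal N_3(s)\le Cs^6T,\qquad\mathcal N_2(s)\le\mathcal N_1(s)+3\mathcal N_3(2s),\qquad\mathcal N_1(s)\le CN^{2/3}s^2T.\tag{22}$$

The first bound follows by averaging Eq. (21) over translations of a grid of spacing $2s$. The second uses $j\le1+\binom j2$ for a particle with $j\ge1$ neighbors. The third is the inequality $\int_S\psi^2\le C|S|^{2/3}\int|\nabla_i\psi|^2$, from Hölder and Sobolev, with $S$ the union of the balls of radius $s$ around the other particles.

**Spreading the attraction.** From now on $\ell=\epsilon^{-3}\alpha^{-1/3}$. Define

$$w(\mathbf r)=\ell^{-3}\prod_{j=1}^3\big(1-|r^{(j)}|/\ell\big)_+,\qquad \mathbf A_0(\mathbf r)=\frac{\hat{\mathbf r}}{r^2}\int_r^\infty w(t\hat{\mathbf r})\,t^2dt.$$

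Then $\int w=1$, $\nabla\cdot\mathbf A_0=\delta^3-w$, and $|\mathbf A_0|\le Cr^{-2}\mathbf 1_{r\le2\ell}$.

Put $p=(1+r)^{-4}\mathbf 1_{r\le4\ell}$, and let $v$ be any radial function with $|v|\le p\,\mathbf 1_{r\le2\ell}$. The field $\mathbf A=v*\mathbf A_0$ has divergence $v-v*w$ and satisfies $|\mathbf A|^2\le Cp$. With $\mathbf A_i=\sum_{j\ne i}\mathbf A(\mathbf r_i-\mathbf r_j)$, integration by parts gives, for any $t>0$,

$$\sum(v-v*w)=\tfrac12\sum_i\nabla_i\cdot\mathbf A_i\le tT+\frac1{2t}\sum_i|\mathbf A_i|^2.$$

The diagonal terms of $\sum_i|\mathbf A_i|^2$ total at most $C\sum p$. Sort the off-diagonal terms by the larger of their two distances, on dyadic scales $1\le s\le8\ell$. They total at most $C\sum_ss^{-2}\mathcal N_3(2s)\le C\ell^4T$. Thus

$$\sum(v-v*w)\le tT+\frac Ct\Big(\sum p+\ell^4T\Big).\tag{23}$$

First take $v=p\,\mathbf 1_{r\le2\ell}$ and $t$ a large constant. The term $\sum p$ can then be absorbed on the left, and we obtain $\sum p\le C\ell^{-3}\mathcal N_2(4\ell)+C\ell^4T$.

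Next take $v=\hat U/(C\alpha)$ and $t=\ell^2$. Since $|\nabla w|\le C\ell^{-4}$, we have $\hat U*w\le4\pi\alpha w+C\alpha\ell^{-4}\mathbf 1_{r\le2\ell}$. With Eq. (22) this yields

$$\sum\hat U\le4\pi\alpha\sum w+C\alpha\ell^2T+C\alpha\ell^{-4}\mathcal N_1(4\ell).\tag{24}$$

Note that $\alpha\ell^2\to0$. The first term on the right is the average of $2\pi\alpha\ell^{-3}\sum_Qn_Q(n_Q-1)$ over translations of the grid.

**Freezing a fraction of the particles.** We use a random version of Lévy-Leblond's division of the particles into two groups [25]. Mark each particle independently with probability $\epsilon$. In a cell with $n'$ unmarked and $n''$ marked particles, $n=n'+n''$, define

$$\tau=\min\{(n''-1)_+/\epsilon,\ n_*\},\qquad n_*=\alpha\ell^3/\epsilon.$$

Let $\sigma(\mathbf r)=\tau/\ell^3$ on that cell. It depends only on the marked particles, and $0\le\sigma\le\alpha/\epsilon$. With $\mathbb E$ the average over markings,

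$$(1-3\epsilon)\,n(n-1)\le\mathbb E\,[2\tau n'-\tau^2]+\frac{10n}\epsilon\mathbf 1_{n\ge2}+2n^2\mathbf 1_{n>n_*}.\tag{25}$$

For $n\le1$ both sides vanish. For $n>n_*$ it suffices that $\tau\le n$. In the remaining case write $2\tau n'-\tau^2=n'^2-(n'-\tau)^2$, and note that $\mathbb E\,n'^2\ge(1-\epsilon)^2n^2$. The variable $n'-n''/\epsilon$ has mean $-\epsilon n$ and variance at most $4n/\epsilon$. Replacing $n''$ by $(n''-1)_+$ changes it by a quantity of mean square at most $n/\epsilon$. Truncation at $n_*$ only reduces $|n'-\tau|$. Hence $\mathbb E(n'-\tau)^2\le2\epsilon^2n^2+10n/\epsilon$, and Eq. (25) follows.

By Eq. (21), the overfull cells cost $\alpha\ell^{-3}\sum_{n_Q>n_*}n_Q^2\le C\epsilon T$. Combining Eqs. (24) and (25), the operator in Eq. (18) is at least

$$(1-C\epsilon)\,\mathbb E\Big[T'-2\gamma\sum_i{}'\sigma(\mathbf r_i)+\gamma\int\sigma^2\Big]+\epsilon T-C\epsilon^8\alpha^2\mathcal N_1(4\ell).\tag{26}$$

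Here $\gamma=2\pi\alpha[1+O(\epsilon)]$, and $\mathbb E$ now includes the grid average. The primes restrict $T$ and the sum to the unmarked particles, so that $T'\le T$. The marked particles enter the bracket only as parameters.

**The repulsive problem.** We claim that, for every position of the marked particles,

$$T'-2\gamma\sum_i{}'\sigma(\mathbf r_i)+\gamma\int\sigma^2\ \ge\ D^{-1/2}\,\mathcal E\big((1+C\epsilon)z\big).\tag{27}$$

Put $D'=(1-\epsilon)D$. Let $u\ge0$ minimize $\int(\frac12|\nabla u|^2+\frac{D'}6u^6-2\gamma\sigma u^2)$ subject to $\int u^2\le N$. A minimizer exists by weak lower semicontinuity, because $\sigma$ is bounded and compactly supported. It satisfies

$$(-\tfrac12\Delta+V)u=0,\qquad V=\tfrac{D'}2u^4-2\gamma\sigma+\mu,\qquad\mu\ge0,\qquad\mu N=\mu\int u^2.$$

Truncating $u$ shows that $D'u^4\le4\gamma\max\sigma$. Multiplying the equation by $u$ and integrating shows that $\mu\le2\gamma\max\sigma$. Hence $|V|\le C_\epsilon\alpha^2$.

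There is a positive solution $h$ of $(-\frac12\Delta+V)h=0$. If $u\ne0$, take $h=u$. If $u=0$, minimality implies $-\frac12\Delta+V\ge0$. A nonnegative Schrödinger operator with bounded potential has a positive zero-energy solution, by the Allegretto–Piepenbrink theorem [26].

Harnack's inequality and the interior gradient estimate, on balls of radius $1/\alpha$, give $|\nabla\ln h|\le C_\epsilon\alpha$. Since $\alpha\ell\to0$, both $h$ and $u$ are constant on each cell up to a factor $1+o(1)$.

Following Ref. [27], factor $\prod'h(\mathbf r_i)$ out of the wave function. Then $T'+\sum'V$ becomes the form $T'$ with weight $\prod'h^2$. Split the integral according to the cells occupied by the particles, as in Ref. [28]. For any fixed $n_0$ and small $\alpha$, Eq. (19) shows that a group of $n\le n_0$ particles in one cell contributes at least $D'\ell^{-6}\binom n3$.

Let $t_Q=\ell^3\max_Qu^2$, which is at most some $t_*=C_\epsilon$. Choose $n_0$ with $(n_0-1)(n_0-2)\ge6t_*^2$. A cell containing any number $n$ of unmarked particles then contributes at least

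$$D'\ell^{-6}\big(\tfrac12t_Q^2n-\tfrac13t_Q^3-t_Q^2\big).\tag{28}$$

For $n\le n_0$ this follows from $6\binom n3\ge(n-2)_+^3\ge3t^2(n-2)-2t^3$. For $n>n_0$, form $\lfloor n/n_0\rfloor$ groups, drop the repulsion between them, and use $\lfloor n/n_0\rfloor\binom{n_0}3\ge\frac12t_*^2n$.

Sum Eq. (28) over all cells. Its first term dominates the part $\frac{D'}2u^4$ of $\sum'V$, so

$$T'-2\gamma\sum_i{}'\sigma(\mathbf r_i)\ge-\mu N-\tfrac{D'}3(1+\epsilon)\int u^6-2D\ell^{-3}\int u^4.$$

Insert $-\mu N=\int(\frac12|\nabla u|^2+\frac{D'}2u^6-2\gamma\sigma u^2)$ and use $\sigma^2-2\sigma u^2\ge-u^4$. Since $\ell^{-3}=\epsilon^9\alpha$, the left side of Eq. (27) is at least

$$\int\Big[\tfrac12|\nabla u|^2-(\gamma+2D\epsilon^9\alpha)u^4+\tfrac D6(1-3\epsilon)u^6\Big].$$

This is $\mathcal F[u]$ with $\alpha$ and $D$ changed by factors $1+O(\epsilon)$. Equations (12) and (13) now give Eq. (27).

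**The remainder.** It remains to bound the last term of Eq. (26). If $z\le2z_c$, Eq. (22) bounds it by $C\epsilon^2z^{2/3}T\le\epsilon T$, and the preceding term cancels it. If $z>2z_c$, we use $\mathcal N_1\le N$. The term is then at most $C\epsilon^8z\le C\epsilon^8|\mathcal E(z)|$, and Eq. (13) absorbs it into the argument of $\mathcal E$.

In both cases $\sqrt D\,E_N\ge\mathcal E((1+C\epsilon)z)$. Choosing $C\epsilon\le\eta$ proves the lower bound in Eq. (11).

## V. Analysis of the $N$-body problem: upper bound

If $(1-\eta)z\le z_c$, the upper bound is just $E_N\le0$. We may therefore assume $z>z_c/(1-\eta)$, so that $N\ge c/\alpha^2$.

Choose a compactly supported Lipschitz function $u\ge0$ with

$$\int u^2=N,\qquad u^2\le8\pi\alpha/D,\qquad\mathcal F[u]\le D^{-1/2}\mathcal E(z)+\alpha^3N.$$

This is possible because truncation at that height lowers $\mathcal F$, and any missing norm can be placed in a wide, distant bump. It follows that $\int|\nabla u|^2\le C\alpha^2N$.

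Fix a large $B$ beyond the range of $W$, and put $g_B=\min\{g/g(B),1\}$. In Eq. (6) we use $f$ from Eq. (16) and

$$\phi=\prod_{i<j<k}g_B(\rho_{ijk})\prod_iu(\mathbf r_i).$$

Constants in $O(\cdot)$ may now depend on $B$.

We first control the normalization. Let $\nu=u^2/N\le C\alpha/N$. For a set $Y$ of $n\le N$ particles, let $P_Y$ be the product of all factors $f^2$ and $g_B^2$ within $Y$, and put $Z_n=\int P_Y\prod\nu$.

Adding a particle at $\mathbf r$ multiplies $P_Y$ by a factor that equals 1 unless $\mathbf r$ is within $2B$ of $Y$. Because of the core, this factor never exceeds $1+\sum_{j\in Y}|f^2-1|(\mathbf r-\mathbf r_j)$. Hence $Z_{n+1}/Z_n=1+O(\alpha)$.

Now fix the positions of a set $I$ of $k\le5$ particles, and let $Y$ be the rest. Let $J$ be the product of the factors that involve both sets. Uniformly in the fixed positions,

$$Z_N^{-1}\int JP_Y\prod_{j\in Y}\nu(\mathbf r_j)\,d^3r_j=1+O(\alpha).\tag{29}$$

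For the upper estimate, bound the factors $g_B^2$ in $J$ by 1, and expand its factors $f^2\le1+|f^2-1|$. On the support of $JP_Y$, the close pairs linking $I$ to $Y$ are disjoint. Their members in $Y$ have no other close partner, so deleting those members can only increase $P_Y$. Each link then contributes at most $N\max\nu\int|f^2-1|\le C\alpha^2$. The integral is therefore at most $\sum_j\binom kj(C\alpha^2)^jZ_{N-k-j}=[1+O(\alpha)]Z_N$.

The same estimate, applied within $Y$, bounds each one-particle probability density of $Y$ by $2\nu$. With probability $1-O(\alpha)$, no particle of $Y$ is then within $2B$ of $I$, and $J=1$. This gives the lower estimate.

After expanding $|\nabla\phi|^2$, every term of Eq. (6) singles out at most five particles, and Eq. (29) removes the others. Nearby arguments of $u$ may be identified, since

$$\int|u^2(\mathbf r+\mathbf s)-u^2(\mathbf r)|\,d^3r\le2s\|u\|_2\|\nabla u\|_2\le Cs\alpha N.$$

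By Eq. (17), the factors $f^2$ inside a triple give a relative correction $O(\alpha)$. Up to errors $O(\alpha^3N)$, the contributions are the following.

(a) The squared gradients of $u$ give $\frac12\int|\nabla u|^2$.

(b) The pair term gives $-2\pi\alpha\int u^4$, by Eq. (17).

(c) The squared gradient of one $g_B$, together with $W$, gives $\frac{D}{6g(B)}\int u^6$. Here we use that the first inequality of Eq. (20) is an equality for $\varphi=g_B$ and $L=B$.

(d) Cross terms between $u$ and $g_B$ are at most $C_B\alpha^2\int u|\nabla u|=O(\alpha^3N)$.

(e) Cross terms between two different triples involve four or five particles within $2B$ of one of them. Since $u^2\le C\alpha$, they are $O(\alpha^3N)$.

Adding these,

$$\sqrt D\,E_N\le\mathcal E(z)+(CB^{-4}+C_B\alpha)\,z.$$

By Eq. (13), $\mathcal E((1-\eta)z)-\mathcal E(z)\ge\eta|\mathcal E(z)|\ge c_\eta z$ in the range considered. Taking first $B$ large and then $\alpha$ small completes the proof of Eq. (11).

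## VI. The radial law as a function of $N$

Equation (11) places the binding threshold between $z_c/(1+\eta)$ and $z_c/(1-\eta)$. Together with Eq. (13), it gives

$$\lim_{N\to\infty}\sqrt N\,a_N^-=-\frac{\sqrt{z_c}}{8\pi}D^{1/4}\approx-0.62\,D^{1/4},\qquad\lim_{a\to0^-}\lim_{N\to\infty}\frac{E_N}{Na^2}=-\frac{6\pi^2}D.\tag{30}$$

This proves, for the present model, the predictions of Refs. [12–14]. For the hard wall, $a_N^-\simeq-2.6R/\sqrt N$.

Next fix an angle $-\pi<\xi<-\pi/2$, and let $a_N(\xi)<0$ solve $a^2|E_N(a)|=\tan^2\xi$. The left side is continuous and, once nonzero, strictly increasing in $|a|$. At $a=-tN^{-1/4}$ it tends to $6\pi^2t^4/D$, by Eqs. (11) and (13). Therefore

$$a_N(\xi)=-\Big(\frac{D}{6\pi^2N}\Big)^{1/4}\sqrt{\tan\xi}\;[1+o(1)].\tag{31}$$

At large $N$, every fixed angle on the negative side thus lies in the domain of Eq. (11). Uniformity in $N$ is essential here, because $z\to\infty$ while $a\to0$.

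With Eq. (8), the $N$-body counterpart $y_N(\xi)=\kappa_Na_N(\xi)$ of Efimov's function obeys

$$y_N(\xi)\simeq-\bar\kappa\Big(\frac{DN}{6\pi^2}\Big)^{1/4}\sqrt{\tan\xi},\qquad y_N(-\pi)\to-\frac{\sqrt{z_c}}{8\pi}\,\bar\kappa D^{1/4}.\tag{32}$$

One feature of Eq. (2) survives: the product $\kappa_Na_N^-$ has a finite, nonzero limit. Its factors scale as $N^{\pm1/2}$ instead of $N^{\pm1}$. At every other angle, $y_N$ diverges as $N^{1/4}$.

No choice of $\kappa_N$ and $\Gamma_N$ repairs Eq. (2). That equation requires the ratio $[a_N(\xi)-a_N^-]/[a_N(\xi')-a_N^-]$ to be the one obtained from $y(\xi)$. By Eqs. (30) and (31), the ratio tends to $(\tan\xi/\tan\xi')^{1/2}$. This is incompatible with $y(\xi)$, which diverges as the first power of $\tan\xi$ when $\xi\to-\pi/2$.

## VII. Comparison with results in other systems

The linear growth reported in Ref. [3] has an elementary counterpart at large $N$. That work used the pair potential $V_0e^{-r^2/r_0^2}$, with $V_0<0$ and no repulsion. It lies between $V_0$ and the oscillator $V_0(1-r^2/r_0^2)$, so

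$$0\le E_N-\binom N2V_0\le\frac32(N-1)\frac{\sqrt{2N|V_0|}}{r_0}.$$

Hence $\kappa_N/N\to\sqrt{|V_0|/2}$. The asymptotic slope measures the depth of the well and has no finite zero-range limit.

For the hard wall, $\kappa_3\approx0.0462/R$ [8], and Eq. (8) gives $\kappa_N/\kappa_3\le26\sqrt N$. This excludes Eq. (3) for all $N\ge520$. The constant is probably far from optimal: the Monte Carlo bulk energy of Ref. [11], obtained with Gaussian forces, corresponds to $\kappa_N/\kappa_3\approx5.4\sqrt N$.

The empirical thresholds of Ref. [8], $1/(\kappa_3a_N^-)\approx2.3-N$, were obtained for $N\le13$. With the above value of $\kappa_3$ they have $|a_N^-|>R$, outside the small-$|a|$ regime of Eq. (11). The fit and the hard-wall asymptote of Eq. (30) cross near $N\approx70$, which suggests where a calculation could look for the change of exponent.

The thresholds at positive $a$ were left for later study in Ref. [3]. Equation (9) bounds all of them at once. For $0<a\le R/(3\sqrt2)$ there is no state below the dimer continuum, however large $N$ is.

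## VIII. Conclusions

We have derived the dependence on $N$ of the zero-range ground-state energy directly from the $N$-body problem. The wave number at unitarity grows as $\sqrt N$. All clusters have dissociated into dimers below a positive scattering length that does not depend on $N$. For small negative $a$, the single function in Eq. (11) describes every $N$ from threshold to bulk, and the regulator enters only through $D$. This function, not Efimov's, determines the radial law at large $N$.

The results concern ground states and regulators with a hard core. They do not address the shallow excited states or the resonances attached to higher Efimov trimers. We have not computed $\bar\kappa$, and the proof gives no explicit value for $\alpha_0$. Equation (2) can still be a good approximation for small clusters, but it does not extend to arbitrary $N$.
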